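# The exact cost of conditioning for the subgaussian constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Nayar and Tetali proved that restricting a measure to a set of measure $a$ multiplies its subgaussian constant by at most $c\log(e/a)$, with $c\approx 9\cdot10^4$. Their bound holds for Lipschitz functions and for any other class of functions. For arbitrary classes we find the optimal factor for every $a$. It equals $1/a$ when $a\ge1/3$ and never exceeds $2\log(2/a)$. For Lipschitz functions on metric spaces the same factor is optimal when $a\ge 1/4$, and the optimal factor is $2\log(2/a)-\frac\pi2a+o(a)$ as $a\to0$. We also extend the sharp inequality to unbounded densities under a Rényi divergence condition.

## 1. Introduction

For a probability measure $\mu$ and an integrable function $f$, write $\mu f=\int f\,d\mu$ and
$$v_\mu(f)=\sup_{t\ne0}\frac2{t^2}\log\int e^{t(f-\mu f)}\,d\mu .$$
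We write $v(X)$ for the same quantity attached to a random variable $X$. The subgaussian constant $\sigma^2(\mu)$ of a metric probability space $(M,d,\mu)$ is the supremum of $v_\mu(f)$ over 1-Lipschitz $f$.

Let $\mu_A=\mu(\cdot\cap A)/\mu(A)$. Lipschitz functions extend from $A$ to $M$ with the same constant, so $\sigma^2(\mu_A)$ may be computed on either space.

### Previous results

The main theorem of Bobkov, Nayar and Tetali [4] is
$$\sigma^2(\mu_A)\le c\,\log\frac{e}{\mu(A)}\;\sigma^2(\mu),\qquad c=3\cdot2^{12}e^2\approx 90797. \tag{1}$$
They show that the logarithmic order is necessary. They also note that the bound holds for any class of functions, or equivalently for each $v_\mu(f)$ separately.

I know of no published sharpening of (1), but two general results give better constants. Put $a=\mu(A)$.

* Leskelä and Zhukov [10] proved the sharp inequalities $\frac38\|X\|_{\psi_2}^2\le v(X)\le(\log 2)\|X\|_{\psi_2}^2$ for centered $X$. With symmetrization and Jensen's inequality, these give $c=32/3$.
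* The weighted Pinsker inequality of Bolley and Villani [5] and the duality of Bobkov and Götze [3] give $v_\nu(g)\le1+\log\int e^{g^2}d\nu$. This leads to the factor
$$\inf_{0<\lambda<1}\frac1\lambda\Big(2\log\frac ea+\log\frac1{1-\lambda}\Big)=2\log\frac1a+\log\log\frac1a+O(1)\qquad(a\to0).$$

Neither factor tends to 1 as $a\to1$, and both exceed the optimal factor by an unbounded amount as $a\to0$. Related stability theorems assume a curvature bound [11] or a two-sided bound on the density [7].

### New results

For $0<a\le1$ define
$$K(a)=\inf_{\tau>0}\ \frac{\tau^2}{2\log(1-a+a\cosh\tau)} .$$
Thus $1/K(a)=v(X)$, where $X$ takes the values $-1,0,1$ with probabilities $\frac a2,1-a,\frac a2$. This three-point law, including its transition at $a=1/3$, is studied by Atouani, Marchal and Arbel [1]. We show that it is the worst case for conditioning.

**Theorem 1.** *Let $\mu,\nu$ be probability measures with $\nu\le\mu/a$. For every $f$ with $v_\mu(f)<\infty$,*
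$$v_\nu(f)\le K(a)\,v_\mu(f). \tag{2}$$
*For every $a\in(0,1]$, equality holds in an example with $\nu=\mu_A$, $\mu(A)=a$ and $v_\mu(f)>0$. Moreover, $K(a)=1/a$ for $a\ge1/3$, and for all $a$,*
$$K(a)\le\min\Big\{\frac1a,\ 2\log\frac2a\Big\}.$$
*In particular, on every metric probability space,*
$$\sigma^2(\mu_A)\le K(\mu(A))\,\sigma^2(\mu)\le2\log\frac2{\mu(A)}\;\sigma^2(\mu). \tag{3}$$

For sets of measure $1/2$ the factor is 2, while (1) gives about $1.5\cdot10^5$.

Sharpness of (3) is a separate question, because $\sigma^2(\mu)$ controls all Lipschitz functions at once. Let $C(a)$ be the supremum of $\sigma^2(\mu_A)/\sigma^2(\mu)$ over all metric probability spaces with $0<\sigma^2(\mu)<\infty$ and all sets with $\mu(A)=a$.

**Theorem 2.** *We have $C(a)=K(a)$ for $a\ge1/4$. As $a\to0$,*
$$C(a)=2\log\frac2a-\frac\pi2\,a+o(a),\qquad K(a)=2\log\frac2a-a+o(a).$$
*Consequently, the best constant in (1) is $c=2$.*

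So (3) is exactly optimal for $a\ge1/4$, and optimal up to an additive $O(a)$ in the factor for small $a$. We do not obtain an exact formula for $C(a)$ when $a<1/4$.

Finally, the density need not be bounded. For $1<p<\infty$ put $q=p/(p-1)$, and let
$$D_p(\nu\|\mu)=\frac1{p-1}\log\int\Big(\frac{d\nu}{d\mu}\Big)^p d\mu$$
be the Rényi divergence of $\nu\ll\mu$. Note that $D_p(\mu_A\|\mu)=\log(1/\mu(A))$ for every $p$.

**Theorem 3.** *If $D_p(\nu\|\mu)\le D$ and $D\ge3q$, then*
$$v_\nu(f)\le K(e^{-D})\,v_\mu(f)$$
*whenever $v_\mu(f)<\infty$. The factor is optimal for each such pair $(p,D)$. The inequality fails in general if $0<D<q/2-\log2$.*

In particular, for every $p>1$,
$$\sigma^2(\nu)\le2\big(\max\{D_p(\nu\|\mu),3q\}+\log2\big)\,\sigma^2(\mu).$$

## 2. Two lemmas

Throughout, $\theta\coth\theta$ is read as 1 at $\theta=0$.

The first lemma bounds a Laplace transform from below, at all points simultaneously, by that of a two-point law. The proof uses Gauss quadrature for Chebyshev systems, a classical method [8]. A different reduction to two-point laws appears in [10].

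**Lemma 4.** *Suppose $\mathbb Ee^{tX}<\infty$ for all real $t$, and let $0\le w_0<v(X)$. There exist $c,\theta\in\mathbb R$ and $x>0$ such that*
$$w:=\frac{x^2}{\theta\coth\theta}>w_0,\qquad \mathbb Ee^{tX}\ge e^{ct}\,\frac{\cosh(\theta+xt)}{\cosh\theta}\quad\text{for all }t\in\mathbb R. \tag{4}$$

*Proof.* Let $X_n=\mathbb E[X\mid\mathcal F_n]$, where the finite $\sigma$-fields $\mathcal F_n$ increase to $\sigma(X)$. Jensen's inequality gives $\mathbb Ee^{tX_n}\le\mathbb Ee^{tX}$. Martingale convergence and Fatou's lemma give $v(X_n)>w_0$ for large $n$. We may therefore assume that $X$ is bounded and, after a translation, centered.

Put $\Lambda(t)=\log\mathbb Ee^{tX}$. The function $2\Lambda(t)/t^2$ extends continuously to $t=0$ and tends to zero at infinity. It attains its maximum $w=v(X)>w_0$ at some $t_0$. Let
$$P(\lambda)=\lambda^2(\lambda-t_0)^2,\qquad \mathcal V=\ker P(\partial),\qquad \partial=d/dz .$$

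*Step 1: matching four moments.* Let $\xi=\pm1$ with probabilities $e^{\pm\theta}/(2\cosh\theta)$, and let $Z=x(\xi-\tanh\theta)$. Then $Z$ is centered and
$$\Lambda_Z(t):=\log\mathbb Ee^{tZ}=\log\frac{\cosh(\theta+xt)}{\cosh\theta}-xt\tanh\theta .$$
We choose $x,\theta$ so that $x^2=w\,\theta\coth\theta$ and
$$\mathbb Eg(X)=\mathbb Eg(Z)\qquad\text{for all }g\in\mathcal V. \tag{5}$$

If $t_0=0$, then $\mathcal V$ consists of the polynomials of degree at most three. Here $\mathbb EX^2=w$, and the inequality $\Lambda(t)\le wt^2/2$ forces $\mathbb EX^3=0$. Take $\theta=0$ and $x=\sqrt w$.

If $t_0\ne0$, then $\mathcal V$ is spanned by $1,z,e^{t_0z},ze^{t_0z}$. Maximality gives $\Lambda(t_0)=wt_0^2/2$ and $\Lambda'(t_0)=wt_0$. Choose $\theta$ of sign opposite to $t_0$ with $\theta\tanh\theta=wt_0^2/4$, and put $x=-2\theta/t_0$. Then $x^2=w\,\theta\coth\theta$ and $\theta+xt_0=-\theta$. Hence
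$$\Lambda_Z(t_0)=2\theta\tanh\theta=wt_0^2/2,\qquad \Lambda_Z'(t_0)=-2x\tanh\theta=wt_0 .$$
This proves (5).

*Step 2: interpolation from below.* Zeros are counted with multiplicity. By Rolle's theorem, an operator $\partial-s=e^{sz}\partial e^{-sz}$ with $s$ real lowers the number of real zeros by at most one. By induction, a nonzero function annihilated by a product of $n$ such operators has at most $n-1$ real zeros.

Let $z_1,z_2$ be the values of $Z$. A nonzero element of the four-dimensional space $\mathcal V$ cannot have double zeros at both points. So for each $t$ there is a unique $g_t\in\mathcal V$ such that $r_t(z)=e^{tz}-g_t(z)$ and its derivative vanish at $z_1$ and $z_2$.

Fix $u>\max\{0,t_0\}$. The function $r_u$ has at most four zeros, so its only zeros are double zeros at $z_1,z_2$. It is positive near $+\infty$, and hence positive off $\{z_1,z_2\}$.

Now take any $t$ and any $z\notin\{z_1,z_2\}$, and put $\lambda=r_t(z)/r_u(z)$. The function $r_t-\lambda r_u$ has at least five zeros. Therefore $P(\partial)(r_t-\lambda r_u)$ vanishes at some point $\zeta$, that is,
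$$P(t)e^{t\zeta}=\lambda P(u)e^{u\zeta}.$$
Since $P(t)\ge0$ and $P(u)>0$, we get $\lambda\ge0$. Thus $r_t\ge0$ everywhere, and (5) gives
$$\mathbb Ee^{tX}\ge\mathbb Eg_t(X)=\mathbb Eg_t(Z)=\mathbb Ee^{tZ}.\qquad\square$$

With $\ell=\log\cosh\theta$, inequality (4) implies, for both choices of sign,
$$\mathbb Ee^{\pm tX}\ge\tfrac12\exp\big(tx\pm(ct+\theta)-\ell\big). \tag{6}$$

**Lemma 5.** *For all real $\theta,\tau$:*

*(a) if $\cosh s=\cosh\theta\cosh\tau$, then $s^2-\theta^2\le\tau^2\,\theta\coth\theta$;*

*(b) $\theta\coth\theta\ge1+\frac23\log\cosh\theta$.*

Part (a) is the right-angled case of a known bound for hyperbolic triangles; see Zhang and Sra [12] and [6, Lemma 3.12]. We include a short proof.

*Proof.* (a) We have $\cosh z=\prod_{j\ge1}(1+z^2/\lambda_j)$ with $\lambda_j=\pi^2(j-\frac12)^2$. Logarithmic differentiation gives $\sum_j(\lambda_j+z^2)^{-1}=1/(2z\coth z)$. So the sequences
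$$\alpha_j=\frac{\tau^2}{\lambda_j},\qquad\beta_j=\frac{\tau^2\,\theta\coth\theta}{\lambda_j+\theta^2}$$
have the same sum. We may assume $\tau\neq0$. Since $\beta_j/\alpha_j$ is nondecreasing, there is $J$ with $\beta_j\le\alpha_j$ for $j<J$ and $\beta_j\ge\alpha_j$ for $j\ge J$. Since $\beta_j$ decreases,
$$\log\frac{\cosh\sqrt{\theta^2+\tau^2\theta\coth\theta}}{\cosh\theta\cosh\tau}
=\sum_j\log\frac{1+\beta_j}{1+\alpha_j}\ge\sum_j\frac{\beta_j-\alpha_j}{1+\beta_j}\ge\sum_j\frac{\beta_j-\alpha_j}{1+\beta_J}=0 .$$

(b) Both sides are even and agree at 0. For $\theta>0$ the derivative of their difference is $H(\theta)/\sinh^2\theta$, where
$$H(\theta)=\sinh\theta\cosh\theta-\theta-\tfrac23\sinh^2\theta\tanh\theta .$$
We have $H(0)=0$ and $H'(\theta)=\frac23(\sinh^2\theta-\tanh^2\theta)\ge0$. $\square$

## 3. Proof of Theorem 1

**Properties of $K$.** Letting $\tau\to0$ gives $K(a)\le1/a$. For $\tau=2\log(2/a)$ we have $a\cosh\tau\ge e^{\tau/2}$, so $K(a)\le2\log(2/a)$.

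Suppose $a\ge1/3$. Since $(2j)!\ge2^jj!\,3^{j-1}$, we have $a/(2j)!\le a^j/(2^jj!)$ for $j\ge1$. Hence $1-a+a\cosh\tau\le e^{a\tau^2/2}$, and $K(a)=1/a$.

**The inequality.** The case $a=1$ is trivial. Otherwise write $\mu=a\nu+(1-a)\rho$ with $\rho$ a probability measure. We may assume $\mu f=0$ and $v_\nu(f)>0$. Fix a finite $V\ge v_\mu(f)$. Put $L(t)=\log\int e^{tf}d\rho$, which is finite and convex.

Apply Lemma 4 to $f$ under $\nu$, with any $w_0\in[0,v_\nu(f))$. Given $\tau>0$, define $s>|\theta|$ and $t_-<0<t_+$ by
$$\cosh s=\cosh\theta\cosh\tau,\qquad t_\pm=\frac{\pm s-\theta}{x}. \tag{7}$$
By (4), $\int e^{t_\pm f}d\nu\ge e^{ct_\pm}\cosh\tau$.

Let $T$ be the centered random variable with values $t_-,t_+$. By Lemma 5(a),
$$\mathbb ET^2=-t_-t_+=\frac{s^2-\theta^2}{x^2}\le\frac{\tau^2}{w}.$$
At both values of $T$,
$$\frac{VT^2}2\ge\log\int e^{Tf}d\mu\ge\log\big(ae^{cT}\cosh\tau+(1-a)e^{L(T)}\big).$$
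The last expression is a convex function of the pair $(cT,L(T))$. Taking expectations and using Jensen's inequality, we obtain
$$\frac{V\tau^2}{2w}\ge\log\big(a\cosh\tau+(1-a)e^{\mathbb EL(T)}\big). \tag{8}$$
Convexity of $L$ gives $\mathbb EL(T)\ge L(0)=0$. Since $\tau$ is arbitrary, $w\le K(a)V$. Taking $V=v_\mu(f)$ and letting $w_0\uparrow v_\nu(f)$ proves (2). Taking the supremum over 1-Lipschitz $f$ gives (3).

**Equality.** Take
$$\mu=\tfrac a2\delta_{-1}+(1-a)\delta_0+\tfrac a2\delta_1,\qquad A=\{-1,1\},\qquad f(z)=z. \tag{9}$$
Then $v_\mu(f)=1/K(a)$ and $v_{\mu_A}(f)=1$. $\square$

## 4. Proof of Theorem 2

### 4.1. The range $a\ge1/4$

Consider (9) on $\{-1,0,1\}$ with the usual metric. Up to an additive constant, each 1-Lipschitz function is a convex combination of $\pm z$ and $\pm|z|$. The functional $v_\mu$ is even and convex. By Hoeffding's lemma,
$$v_\mu(|z|)\le\tfrac14\le a\le 1/K(a).$$
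Thus $\sigma^2(\mu)=1/K(a)$, while $\sigma^2(\mu_A)=1$. With (3), this gives $C(a)=K(a)$.

In the rest of this section $a\to0$, and
$$R=2\log(2/a),\qquad\text{so that}\qquad a=2e^{-R/2}.$$

### 4.2. The upper bound for $C(a)$

The idea is that the Lipschitz functions $|f-z|$ force a nearly extremal $f$ to be spread out on the complement of $A$. This improves the estimate $\mathbb EL(T)\ge0$ in (8).

Fix $0<\beta<\pi/2$. Suppose that $C(a)>R-\beta a$ along a sequence $a\to0$. Choose spaces and sets witnessing this, and rescale the metrics so that $\sigma^2(\mu)=R$. Put $\nu=\mu_A$ and $\rho=\mu_{M\setminus A}$.

There is a 1-Lipschitz $f$ with $\mu f=0$ and $v_\nu(f)>R(R-\beta a)$. Lemma 4, applied to $f$ under $\nu$, gives $c,\theta,x$ with
$$w>R(R-\beta a). \tag{10}$$

*Step 1: the parameters.* By (6),
$$e^{Rt^2/2}\ge\int e^{\pm tf}d\mu\ge\exp\big(-R/2+tx\pm(ct+\theta)-\ell\big). \tag{11}$$
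Multiplying the two inequalities at $t=x/R$ gives $x^2\le R^2+2R\ell$. By (10) and Lemma 5(b), $x^2\ge R(R-\beta a)(1+2\ell/3)$. Therefore
$$\big(\tfrac23(R-\beta a)-2\big)\ell\le\beta a,\qquad R-\beta a\le x\le R+\ell .$$
So $\ell\to0$, $\theta\to0$ and $x-R\to0$. Now (11) at $t=1$ gives $|c+\theta|\le R-x+\ell\to0$, and then
$$\int e^{\pm f}d\mu\ge e^{R/2-o(1)}.$$

*Step 2: the complement of $A$.* Fix $z\in\mathbb R$. The function $|f-z|$ is 1-Lipschitz, and $e^{|u|}\ge e^u+e^{-u}-1$. Hence
$$\exp\Big(\int|f-z|\,d\mu+\frac R2\Big)\ge\int e^{|f-z|}d\mu\ge 2e^{R/2-o(1)}\cosh z-1 .$$
Thus $\int|f-z|\,d\mu\ge\log(2\cosh z)-o(1)$. The same holds for $-f$. Since $\mu f=0$,
$$\int(\pm f-z)_+\,d\mu\ge\tfrac12\big(\log(2\cosh z)-z\big)-o(1)=\tfrac12\log(1+e^{-2z})-o(1).$$
By Cauchy–Schwarz and $\int f^2d\mu\le R$, the set $A$ contributes at most $\sqrt{aR}+a|z|=o(1)$ to this integral. So the same lower bound holds with $\rho$ in place of $\mu$.

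*Step 3: conclusion.* Take $\tau=R$ in (7). Then $R\le s\le R+|\theta|$, so $t_\pm\to\pm1$. For $t>0$ we have $e^{tu}=t^2\int_{\mathbb R}e^{tz}(u-z)_+\,dz$. Tonelli's theorem and Fatou's lemma give
$$\liminf\int e^{t_\pm f}d\rho\ge\frac12\int_{\mathbb R}e^z\log(1+e^{-2z})\,dz=\frac12\int_0^\infty\log(1+r^{-2})\,dr=\frac\pi2 .$$
Hence $e^{\mathbb EL(T)}\ge\pi/2-o(1)$. Inequality (8) with $V=\tau=R$ yields
$$\frac{R^3}{2w}\ge\log\Big(e^{R/2}+\frac\pi2-o(1)\Big)=\frac R2+\Big(\frac\pi4-o(1)\Big)a .$$
So $w\le R\big(R-\frac\pi2a+o(a)\big)$, contradicting (10). This proves $C(a)\le R-\frac\pi2a+o(a)$.

### 4.3. The lower bound for $C(a)$

We replace the central atom in (9) by a logistic law. Fix $b\in(3/4,1)$, and let $Y$ have distribution function $F(y)=(1+\tanh by)/2$. Then
$$\mathbb E|Y-z|=\frac1b\log(2\cosh bz),\qquad N(t):=\mathbb Ee^{tY}=\frac{\pi t/(2b)}{\sin(\pi t/(2b))}\quad(0<t<2b).$$

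We need the following standard comparison: if $g$ is 1-Lipschitz on $\mathbb R$ and $\mathbb Eg(Y)=0$, then
$$\mathbb Ee^{tg(Y)}\le N(t)\qquad(0<t<2b). \tag{12}$$
To prove it, recall that half-lines are isoperimetric for symmetric log-concave laws on the line [2]. That is, for closed $B$ and $h>0$,
$$\mathbb P(Y\in B+[-h,h])\ge F\big(F^{-1}(\mathbb P(Y\in B))+h\big).$$
Put $g^*(y)=\min\{u:\mathbb P(g(Y)\le u)\ge F(y)\}$. Then $g^*$ is nondecreasing and $g^*(Y)$ has the law of $g(Y)$. Taking $B=\{g\le g^*(y)\}$ shows that $g^*(y+h)\le g^*(y)+h$. So $y-g^*(y)$ is also nondecreasing, and $Y-g^*(Y)$ has mean zero. Convexity and Chebyshev's association inequality give
$$\mathbb Ee^{tY}-\mathbb Ee^{tg^*(Y)}\ge t\,\mathbb E\big[e^{tg^*(Y)}(Y-g^*(Y))\big]\ge0,$$
which is (12).

Let $\bar Y$ be the nearest point to $Y$ in $M=[-R,R]$, and let $\rho$ be its law. Put
$$\mu=\tfrac a2(\delta_{-R}+\delta_R)+(1-a)\rho .$$
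We claim that
$$\sigma^2(\mu)\le R+(N(1)+o(1))\,a. \tag{13}$$

Let $f$ be 1-Lipschitz on $M$, normalized by $\rho f=0$. Put $m=\mu f$ and $\Lambda(t)=\log\int e^{t(f-m)}d\mu$. Since $f$ can be replaced by $-f$, it suffices to treat $t>0$. All estimates below are uniform in $f$ and hold for sufficiently small $a$, depending on $b$.

We have $|f(y)|\le\mathbb E|y-\bar Y|\le\min\{R,\ |y|+\mathbb E|Y|\}$ and $|m|\le aR\le1$. Since $ae^{R/2}=2$, it follows that $\int e^{|f-m|/2}d\mu\le B_0$ for a constant $B_0$ depending only on $b$.

*Case 1: $0<t\le1/2$.* The inequality $e^{tu}\le1+tu+4t^2e^{|u|/2}$ gives $\Lambda(t)\le4B_0t^2\le Rt^2/2$.

*Case 2: $t\ge1/2$ and $|t-1|\ge1-b$.* Since $f-m\le R+1$,
$$\Lambda(t)\le\Lambda(\tfrac12)+(t-\tfrac12)(R+1)\le\frac{Rt^2}2-\frac{R(t-1)^2}2+B_0+t\le\frac{Rt^2}2 .$$

*Case 3: $|t-1|\le1-b$.* Here $b\le t\le2-b<2b$. Write $f(\pm R)=n\mp z$, so that $|z|\le R$ and $m=an$. The Lipschitz condition gives $f(y)\ge n-R+|y-z|$ on $M$. Integrating against $\rho$ gives $n\le R-\mathbb E|\bar Y-z|$.

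The difference $\mathbb E|Y-z|-\mathbb E|\bar Y-z|$ is the same for all $z\in M$, and $\mathbb E|\bar Y-R|=R$. Therefore
$$n\le\mathbb E|Y-R|-\mathbb E|Y-z|=\int_{|z|}^R\tanh(by)\,dy\le\int_{|z|}^R\tanh(ty)\,dy=\frac1t\log\frac{\cosh tR}{\cosh tz}.$$
The right side is nonnegative, so it also bounds $n-m=(1-a)n$. Thus $e^{t(n-m)}\cosh tz\le\cosh tR$. Applying (12) to $g(Y)=f(\bar Y)$, we get
$$e^{\Lambda(t)}\le a\cosh tR+e^{2aR}N(t)\le e^{R(t-1/2)}+N(t)+o(1). \tag{14}$$
With $h=t-1$, this implies
$$\Lambda(t)-\frac{Rt^2}2\le-\frac{Rh^2}2+\frac a2\big(N(t)+o(1)\big)e^{-Rh}.$$
Since $|h|<1/4$, the last term is $O(e^{-R/4})$. So the right side is negative when $|h|\ge R^{-2}$. When $|h|\le R^{-2}$, it is at most $(N(1)+o(1))\,at^2/2$. This proves (13).

Take $A=\{-R,R\}$, so that $\sigma^2(\mu_A)=R^2$. Its measure is $a'=a+(1-a)\mathbb P(|Y|\ge R)\ge a$. This is continuous in $a$ and tends to zero, so it takes all sufficiently small positive values. By (13),
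$$C(a')\ge R-(N(1)+o(1))\,a\ge2\log\frac2{a'}-(N(1)+o(1))\,a' .$$
As $b\uparrow1$, $N(1)\to\pi/2$. This proves the expansion of $C$.

### 4.4. The remaining assertions

Taking $\tau=R$ in the definition of $K$ gives $K(a)\le R-a+o(a)$.

For the reverse bound, take $\rho=\delta_0$ and $f(y)=y$ in Section 4.3. Cases 1 and 2 are unchanged, and (14) holds directly with $N\equiv1$. Hence $R^2/K(a)=v_\mu(f)\le R+a+o(a)$, so $K(a)\ge R-a+o(a)$.

Finally, (3) shows that $c=2$ is admissible in (1), and the expansion of $C$ excludes every smaller constant. $\square$

## 5. Proof of Theorem 3

Put $a=e^{-D}<e^{-3}$ and $\kappa=1/K(a)$. If $v_\mu(f)=0$, then $f$ is almost surely constant and there is nothing to prove. So we may assume $\mu f=0$ and $v_\mu(f)=\kappa$, and we must show $v_\nu(f)\le1$.

Hölder's inequality gives
$$\int g\,d\nu\le\Big(\frac1a\int g^q\,d\mu\Big)^{1/q}\qquad(g\ge0). \tag{15}$$
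In particular,
$$\int e^{tf}d\nu\le\exp\big(D/q+q\kappa t^2/2\big). \tag{16}$$

*Step 1: the minimizer defining $K(a)$.* We have
$$\log(1-a+a\cosh\tau)=\frac{a\tau^2}2+\frac{a(1-3a)\tau^4}{24}+O(\tau^6).$$
Since $a<1/3$, this gives $K(a)<1/a$. The ratio defining $K(a)$ tends to infinity with $\tau$, so its infimum is attained at some $\tau=2r>0$.

Put $u=2a\sinh^2r$ and $G=r\coth r$. The value and the first-order condition at the minimum give
$$\log(1+u)=2\kappa r^2=\frac{uG}{1+u}. \tag{17}$$
We claim that
$$D\le G\le\frac1{2\kappa}. \tag{18}$$
The second inequality follows from
$$2\kappa G=\frac{u\coth^2r}{1+u}=\frac{u+2a}{1+u}\le1.$$
For the first, put $Q=e^{G-1}>1$. By (17) and Jensen's inequality,
$$G-1=\frac1u\int_0^u\log(1+z)\,dz\le\log\Big(1+\frac u2\Big),\qquad\text{so}\qquad e^D\le\frac{\sinh^2r}{Q-1}.$$
Lemma 5(b) gives $\cosh^2r\le Q^3$. Hence $20<e^D\le Q^2+Q+1$, which forces $Q>7/2$. Since $r\le G$,
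$$e^D\le\frac{e^{2G}}{4(Q-1)}=e^G\,\frac{eQ}{4(Q-1)}\le\frac{7e}{20}\,e^G<e^G .$$
This proves (18).

*Step 2: a sharp exponential moment under $\nu$.* Define $k>0$ by $k\coth k=G/q$. Since $3\le G/q<G$ and $k\coth k\le k+1$, we have $2\le k<r$. We claim that
$$\Big(\frac{\sinh kz}{\sinh k}\Big)^q\le\frac{\sinh rz}{\sinh r}\qquad(z>0). \tag{19}$$
The derivative of $\log\sinh rz-q\log\sinh kz$ has the sign of
$$r\,\frac{\tanh kz}{\tanh rz}-qk .$$
This expression vanishes at $z=1$. It is increasing, because the logarithmic derivative of the quotient is $2k/\sinh(2kz)-2r/\sinh(2rz)>0$. So $\log\sinh rz-q\log\sinh kz$ is smallest at $z=1$, which is (19).

By (15), (19) and (17),
$$\Big(\int\frac{\sinh^2(kf)}{\sinh^2k}\,d\nu\Big)^q\le\frac1a\int\frac{\sinh^2(rf)}{\sinh^2r}\,d\mu\le\frac{e^{2\kappa r^2}-1}{u}=1 .$$
Equivalently,
$$\int\cosh(2kf)\,d\nu\le\cosh2k. \tag{20}$$

*Step 3: the two-point comparison.* Suppose $v_\nu(f)>1$. Apply Lemma 4 to $f$ under $\nu$ with $w_0=1$. By Lemma 5(b),
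$$x^2>1+\tfrac23\ell,\qquad \ell=\log\cosh\theta. \tag{21}$$

Assume first that $\ell\le1$. By (20), the arithmetic–geometric mean inequality and (4),
$$\cosh^2(2k)\ge\int e^{2kf}d\nu\int e^{-2kf}d\nu\ge\frac{\cosh(\theta+2kx)\cosh(\theta-2kx)}{\cosh^2\theta}=1+\frac{\sinh^2(2kx)}{\cosh^2\theta}.$$
Since $x>1$, we get $e^{2k(x-1)}\le\sinh(2kx)/\sinh(2k)\le e^\ell$. Hence $x\le1+\ell/4$ and $x^2\le1+\frac9{16}\ell$. This contradicts (21).

Assume now that $\ell>1$. Multiplying the two inequalities in (6) and using (16) gives
$$tx\le\ell+\log2+D/q+q\kappa t^2/2 .$$
Take $t=x/(q\kappa)$. By (18) and $q\le D/3$,
$$x^2\le2\kappa D\Big(1+\frac qD(\ell+\log2)\Big)\le1+\frac{\ell+\log2}3\le1+\frac23\ell .$$
This again contradicts (21). Hence $v_\nu(f)\le1$.

*Step 4: sharpness.* In example (9), $D_p(\mu_A\|\mu)=\log(1/a)$. So the factor $K(e^{-D})$ is attained.

For the last assertion, let $D>0$ be arbitrary and choose $\delta>0$ with $1+\delta^p\le e^{(p-1)D}$. Let $\mu$ and $\nu$ be the Bernoulli laws with parameters $\varepsilon$ and $\delta\varepsilon^{1/q}$. For small $\varepsilon$ we have $\int(d\nu/d\mu)^p\,d\mu\le1+\delta^p$, so $D_p(\nu\|\mu)\le D$.

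By the sharp Kearns–Saul inequality ([9]; see also [1]), a Bernoulli variable $X$ with parameter $\eta<1/2$ has
$$v(X)=\frac{1-2\eta}{2\log((1-\eta)/\eta)}.$$
For $f(z)=z$ it follows that $v_\nu(f)/v_\mu(f)\to q$ as $\varepsilon\to0$. If $D<q/2-\log2$, then $q>2D+2\log2\ge K(e^{-D})$, so the inequality fails. $\square$
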